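\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}
\newtheorem{problem}{Problem}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cay}{Cay}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{On the components and automorphisms of random graphs\\ with constant $r$-balls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F$ be a Cayley graph of a torsion-free group of polynomial growth, let $r$ be large, and let $G_n$ be uniformly distributed over the unlabelled $n$-vertex graphs all of whose $r$-balls are copies of the $r$-ball of $F$. Benjamini and Ellis proved that, with high probability, $G_n$ has no component of order greater than $n^{5/6}$ and has at least $\exp(n^{\delta})$ automorphisms. They also proved that the number of such graphs is a stretched exponential in $n$.

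We give short proofs of these three theorems. The main step is a double count, based on the fact that the components of an $n$-vertex graph have at most $\sqrt{2n}$ different orders. No estimate for partition functions is needed. The argument also lowers $n^{5/6}$ to $O(\sqrt{n}\log n)$, which is best possible in this generality.
\end{abstract}

\section{Introduction}

A local constraint on a graph can have a strong effect on its typical global shape. The best-understood constraint is regularity: for fixed $d \geq 3$, a random $d$-regular graph is connected and asymmetric with high probability, that is, with probability tending to 1 as the number of vertices tends to infinity (see the survey \cite{wormald}). Benjamini and Ellis \cite{be-lattice,be} asked what happens when the whole ball of radius $r$ around each vertex is prescribed. Their definitions are as follows.

\begin{definition}
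Let $F$ be an infinite, locally finite, vertex-transitive graph, and let $r \in \mathbb{N}$. A graph $G$ is {\em $r$-locally $F$} if every ball of radius $r$ in $G$, viewed as an induced subgraph rooted at its centre, is isomorphic to the rooted ball of radius $r$ in $F$. We write $\cS_n$ for the set of unlabelled $n$-vertex graphs with this property, and put $b(n) = |\cS_n|$. When $b(n) \geq 1$, we let $G_n = G_n(F,r)$ be a uniform random element of $\cS_n$.
\end{definition}

{\em Throughout the paper, $F$ is an infinite, connected, locally finite Cayley graph of a torsion-free group $\Gamma$ of polynomial growth.} Polynomial growth means that the number of vertices in a ball of $F$ is bounded by a polynomial in its radius. The starting point, both in \cite{be} and here, is the following rigidity theorem, whose first part rests on work of Trofimov. We state it in the form used in \cite{be}.

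\begin{theorem}[De La Salle, Tessera \cite{tessera}]
\label{thm:dlst}
The vertex-stabilizers in $\Aut(F)$ are finite. Moreover, there exists $r_0 = r_0(F) \in \mathbb{N}$ such that each connected graph that is $r_0$-locally $F$ is isomorphic to the quotient $F/\Lambda$ by some subgroup $\Lambda \leq \Aut(F)$ acting freely on $F$.
\end{theorem}

Benjamini and Ellis showed that for $r \geq r_0$, the graph $G_n$ is very unlike a random regular graph. Our purpose is to give simpler proofs of their three main theorems about general $F$ \cite[Theorems 8--10]{be}. (Their finer enumeration and sampling results for the lattice $\mathbb{Z}^d$ are not treated here.) The first theorem concerns the largest component. Its last sentence is the statement proved in \cite{be}; the tail bound (\ref{eq:tail}) is stronger.

\begin{theorem}
\label{thm:largest}
There exists $\alpha = \alpha(F) > 0$ with the following property. For each $r \geq r_0$ there exists $c>0$ such that, for all $n$ sufficiently large depending on $F$ and $r$, and all $y>0$,
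\begin{equation}
\label{eq:tail}
\Prob\{G_n \text{ has a component of order at least } y\} \leq 4n^{\alpha}\exp(-cy/\sqrt{n}).
\end{equation}
In particular, for all such $r$ and all sufficiently large $n$, every component of $G_n$ has order at most $n^{5/6}$ with probability at least $1-\exp(-n^{1/13})$.
\end{theorem}

\begin{remark}
By (\ref{eq:tail}), the largest component has order $O(\sqrt{n}\log n)$ with high probability. This is sharp when $F$ is the two-way infinite path, since $G_n$ is then a random partition of $n$ into parts of size at least $2r+2$; see \cite[Section 3.4]{be}, which builds on \cite{erdos-lehner}.
\end{remark}

\begin{remark}
We also prove that $b(n) \geq 1$ for all large $n$ (Lemma \ref{lemma:supply}), so $G_n$ is defined for all large $n$. The radius $r_0$ enters only through Theorem \ref{thm:dlst}. For the standard Cayley graph of $\mathbb{Z}^d$ one may therefore take $r_0 = 2$ if $d=2$ and $r_0=3$ if $d \geq 3$, by \cite{be-lattice}.
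\end{remark}

The other two theorems concern automorphisms and enumeration.

\begin{theorem}[Benjamini, Ellis \cite{be}]
\label{thm:aut}
There exists $\delta = \delta(F)>0$ such that for each $r \geq r_0$, and all $n$ sufficiently large depending on $F$ and $r$,
$$\Prob\{|\Aut(G_n)| \geq 2^{n^{\delta}}\} \geq 1-\exp(-n^{\delta}).$$
\end{theorem}

\begin{theorem}[Benjamini, Ellis \cite{be}]
\label{thm:count}
Let $\alpha$ be as in Theorem \ref{thm:largest}. For each $r \geq r_0$ there exist $c,C>0$ such that for all sufficiently large $n$,
$$c\sqrt{n} \leq \log b(n) \leq Cn^{(\alpha+1)/(\alpha+2)}.$$
\end{theorem}

Our proof of Theorem \ref{thm:largest} keeps the three-step plan of \cite{be}.
\begin{itemize}
\item We first show that only polynomially many connected graphs on at most $n$ vertices are $r$-locally $F$. The argument is that of \cite{be}.
\item We then construct graphs that are $r$-locally $F$: connected ones of every order divisible by some $h$, and possibly disconnected ones of every large order. The idea of combining Gruenberg's theorem with Sylow subgroups comes from \cite{be}. We shorten the construction by working with the primes 2 and 3 from the outset.
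\item A given connected $k$-vertex graph is a component of $G_n$ with probability $b(n-k)/b(n)$, so it remains to show that this ratio is small. This is the heart of the matter. In \cite{be} it is done by splitting into two cases according to the order of the largest component, locating a gap in the sequence of component orders, inserting integer partitions into the gap, and applying the Hardy--Ramanujan formula. We replace all of this by one double count (Lemma \ref{lemma:halving}), which shows that lowering $n$ by a suitable amount $O(\sqrt{n})$ at least halves $b(n)$.
\end{itemize}

For Theorem \ref{thm:aut}, we borrow from \cite{be} the idea of trading part of the graph for symmetric components. We need only one such exchange, and no preliminary lower bound on the largest component. Theorem \ref{thm:count} then takes a few lines, without Brigham's Tauberian theorem. Apart from textbook facts, the proofs use only Theorem \ref{thm:dlst} and the three classical results in Section \ref{subsec:groups}. All four are also used in \cite{be}.

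The double count has a classical ancestor. If $p(n)$ is the number of partitions of $n$, then the mean number of different part sizes in a partition of $n$ is $(p(0)+\dots+p(n-1))/p(n)$; see Wilf \cite{wilf} and Hirschhorn \cite{hirschhorn}. Such identities are usually used to deduce the mean from the growth of $p(n)$. We instead deduce growth from a trivial bound on the mean. For general classes of multisets, Bell \cite{bell} showed that a polynomial bound on the number of connected objects forces $b(n-1)/b(n) \to 1$ in the aperiodic case, whereas we need an upper bound on $b(n-k)/b(n)$. Mutafchiev \cite{mutafchiev} found the limit law of the largest component under Meinardus' analytic conditions, which we do not assume.

Section \ref{sec:related} mentions a related problem. Section \ref{sec:background} contains the background and the first two steps above. We prove Theorem \ref{thm:largest} in Section \ref{sec:largest}, and Theorems \ref{thm:aut} and \ref{thm:count} in Section \ref{sec:aut}.

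\section{A related problem}
\label{sec:related}

The exponent $1/2$ in (\ref{eq:tail}) arises because we use only one connected graph of each order divisible by $h$. For most $F$ there should be many more. Indeed, for the standard Cayley graph of $\mathbb{Z}^d$, it is conjectured in \cite{be} that the largest component typically has order $\Theta(n^{1/(d+1)}\log n)$. We do not pursue this here, but it suggests the following.

\begin{problem}
For which $F$ and $r$ does the largest component of $G_n(F,r)$ have order $n^{\theta+o(1)}$ with high probability, for some constant $\theta$? Can $\theta$ be read off from the subgroup growth of $\Aut(F)$?
\end{problem}

\section{Definitions, background and tools}
\label{sec:background}

\subsection{Notation and conventions}

We fix $r \geq r_0$, and call a finite graph {\em admissible} if it is $r$-locally $F$. Graphs are simple, and isomorphic graphs are identified. The empty graph is admissible but is not regarded as connected. Thus $b(0)=1$, and we set $b(n)=0$ for $n<0$. We write $|G|$ for the order of $G$, and $G \sqcup H$ for a disjoint union. A graph is admissible if and only if all its components are. Since a graph is just the multiset of its components, $G$ is determined by $G \sqcup H$ and $H$. We write $[m] = \{1,\ldots,m\}$, and logarithms are natural.

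Let $F = \Cay(\Gamma,S)$, where $S = S^{-1}$ is finite and $\Id \notin S$. The edges of $F$ are the pairs $\{g,gs\}$ with $g \in \Gamma$ and $s \in S$, so $\Gamma$ acts on $F$ by left multiplication, and we view it as a subgroup of $\Aut(F)$. For $\Lambda \leq \Aut(F)$, the vertices of the {\em quotient} $F/\Lambda$ are the $\Lambda$-orbits on $V(F)$, and two orbits are adjacent if they contain adjacent vertices.

\subsection{Background from group theory}
\label{subsec:groups}

\begin{fact}[Gromov \cite{gromov}]
\label{fact:gromov}
A finitely generated group of polynomial growth has a nilpotent subgroup of finite index.
\end{fact}

\begin{fact}[Gruenberg \cite{gruenberg}]
\label{fact:gruenberg}
For each prime $p$, each non-identity element of a finitely generated, torsion-free nilpotent group lies outside some normal subgroup whose index is a power of $p$.
\end{fact}

\begin{fact}[see \cite{ls}]
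\label{fact:psg}
If a finitely generated group has a nilpotent subgroup of finite index, then there exists $\beta>0$ such that for each $y \geq 1$, it has at most $y^{\beta}$ subgroups of index at most $y$.
\end{fact}

We also use the standard fact that an infinite, finitely generated nilpotent group has a homomorphism onto $\mathbb{Z}$. Using Fact \ref{fact:gromov}, we fix a nilpotent subgroup $\Gamma_0 \leq \Gamma$ of finite index, independently of $r$. It is infinite, finitely generated and torsion-free.

\subsection{Some preliminaries on admissible graphs}

\begin{lemma}
\label{lemma:few}
There exists $\alpha = \alpha(F)>0$ such that for each $y \geq 1$, there are at most $y^{\alpha}$ connected admissible graphs of order at most $y$.
\end{lemma}
\begin{proof}
Let $\sigma$ be the order of a vertex-stabilizer in $\Aut(F)$, which is finite by Theorem \ref{thm:dlst}. A subgroup of $\Aut(F)$ with $k$ orbits on $V(F)$ has index at most $\sigma k$. In particular, $\Gamma$ and $\Gamma_0$ have finite index, so Fact \ref{fact:psg} applies to $\Aut(F)$. By Theorem \ref{thm:dlst}, each connected admissible graph of order at most $y$ is the quotient of $F$ by a subgroup of index at most $\sigma y$. Hence there are at most $(\sigma y)^{\beta}$ such graphs. There are none when $y<2$, so we may take $\alpha = \beta(1+\log_2 \sigma)$.
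\end{proof}

Let $B$ be the set of $g \in \Gamma$ with $1 \leq d_F(\Id,g) \leq 2r+1$. Call a finite-index subgroup $\Lambda \leq \Gamma$ {\em good} if no conjugate of $\Lambda$ meets $B$. Finite-index subgroups of good subgroups are good.

\begin{lemma}
\label{lemma:good}
If $\Lambda$ is good, then $F/\Lambda$ is a connected admissible graph of order $[\Gamma:\Lambda]$.
\end{lemma}
\begin{proof}
The vertices of $F/\Lambda$ are the cosets $\Lambda g$, and the neighbours of $\Lambda g$ are the cosets $\Lambda gs$ with $s \in S$. So $F/\Lambda$ is connected, and the map $\pi: g \mapsto \Lambda g$ sends each $r$-ball onto an $r$-ball. If $\pi(g)=\pi(g')$ and $d_F(g,g') \leq 2r+1$, then $g=g'$, because $g^{-1}g' \in g^{-1}\Lambda g$. Hence $F/\Lambda$ has no loops, and $\pi$ is injective on each $r$-ball. Finally, if $g$ and $g'$ lie in one $r$-ball and $\pi(g') = \pi(gs)$ with $s \in S$, then $d_F(gs,g') \leq 2r+1$, so $g'=gs$. Thus $\pi$ restricts to an isomorphism on each $r$-ball.
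\end{proof}

\begin{lemma}
\label{lemma:supply}
There exist $h,n_0 \in \mathbb{N}$, depending on $F$ and $r$, such that the following hold.
\begin{enumerate}
\item[(i)] For each $j \in \mathbb{N}$, there is a connected admissible graph $H_j$ of order $jh$ that has a non-trivial automorphism.
\item[(ii)] For each integer $k \geq n_0$, there is an admissible graph $R_k$ of order $k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each $g \in B$ has a positive power $g' \in \Gamma_0$, and $g' \neq \Id$ since $\Gamma$ is torsion-free. For $p \in \{2,3\}$, Fact \ref{fact:gruenberg} gives a normal subgroup $N_{g,p}$ of $\Gamma_0$, of $p$-power index, with $g' \notin N_{g,p}$. Let $N$ be a finite-index normal subgroup of $\Gamma$ contained in all of the finitely many $N_{g,p}$. The order of $g'$ modulo $N_{g,p}$ is divisible by $p$, and it divides the order of $g$ modulo $N$. Hence every element of $B$ has order divisible by 6 in $\Gamma/N$. In particular, $N$ is good.

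(i) Choose a homomorphism $\phi$ from $N$ onto $\mathbb{Z}$, and let $N_j = \phi^{-1}(2j\mathbb{Z})$. This is a good subgroup of index $jh$ in $\Gamma$, where $h = 2[\Gamma:N]$. Put $H_j = F/N_j$. Since $N_j$ is normal in $N$, left multiplication by any element of $N \setminus N_j$ induces a non-trivial automorphism of $H_j$.

(ii) For each prime $p$, let $\Lambda_p \leq \Gamma$ be the preimage of a Sylow $p$-subgroup of $\Gamma/N$. The elements of any conjugate of $\Lambda_p$ have $p$-power order in $\Gamma/N$, so they are not in $B$. Hence $F/\Lambda_p$ is admissible, and its order is not divisible by $p$. The orders of the graphs $F/\Lambda_p$ therefore have highest common factor 1, so every large integer is the order of a disjoint union of copies of them.
\end{proof}

We fix the graphs $H_j$ and $R_k$ from now on, and let $H_0$ be the empty graph.

\section{Proof of Theorem \ref{thm:largest}}
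\label{sec:largest}

The following is the key lemma.

\begin{lemma}
\label{lemma:halving}
Let $n \in \mathbb{N}$, let $t = \lceil 3\sqrt{n} \rceil$, and let $L = th$. Then $b(m-L) \leq \tfrac{1}{2}b(m)$ for all $0 \leq m \leq n$.
\end{lemma}
\begin{proof}
Map each pair $(G,j) \in \cS_{m-L} \times [t]$ to the graph
$$G' = G \sqcup H_j \sqcup H_{t-j} \in \cS_m.$$
The pair is determined by $G'$ and $j$, and $jh$ is the order of a component of $G'$. If the components of $G'$ have $q$ different orders, then $1+2+\dots+q \leq m$, so $q \leq \sqrt{2n} \leq t/2$. Hence each $G'$ has at most $t/2$ preimages, and $t \cdot b(m-L) \leq (t/2) \cdot b(m)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:largest}.]
Let $L$ be as in Lemma \ref{lemma:halving}, with $n$ so large that $n_0 \leq L \leq n$. Suppose that $L \leq k \leq n$, and put $\ell = \lfloor k/L \rfloor - 1$. Since $k-\ell L \geq n_0$, adding a copy of $R_{k-\ell L}$ gives an injection from $\cS_{n-k}$ to $\cS_{n-\ell L}$. Applying Lemma \ref{lemma:halving} $\ell$ times, we obtain
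\begin{equation}
\label{eq:ratio}
b(n-k) \leq b(n-\ell L) \leq 2^{-\ell}\,b(n) \leq 4 \cdot 2^{-k/L}\,b(n).
\end{equation}

A given connected admissible graph of order $k$ occurs as a component of exactly $b(n-k)$ graphs in $\cS_n$. By Lemma \ref{lemma:few}, there are at most $n^{\alpha}$ possible components. So for $y \geq L$, the union bound and (\ref{eq:ratio}) give
$$\Prob\{G_n \text{ has a component of order at least } y\} \leq 4n^{\alpha}\,2^{-y/L}.$$
For $y<L$ this holds trivially, as the right-hand side exceeds 1. Since $L \leq 4h\sqrt{n}$, we obtain (\ref{eq:tail}) with $c = (\log 2)/(4h)$. When $y = n^{5/6}$, the bound is $4n^{\alpha}\exp(-cn^{1/3})$, which is less than $\exp(-n^{1/13})$ for large $n$.
\end{proof}

\section{Proofs of Theorems \ref{thm:aut} and \ref{thm:count}}
\label{sec:aut}

In this section we put $x = n^{1/(\alpha+1)}$, so that $x^{\alpha} = n/x$. A {\em bundle} of a graph is the union of all its components of one isomorphism type. We make two observations.
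\begin{enumerate}
\item[(a)] A graph in $\cS_n$ has at most $2n/x$ bundles, so its largest bundle has at least $x/2$ vertices. Indeed, it has at most $x^{\alpha}$ types of component of order at most $x$, by Lemma \ref{lemma:few}, and at most $n/x$ components of order greater than $x$.
\item[(b)] At most $n^{\alpha+1}$ different graphs occur as bundles of graphs in $\cS_n$. Indeed, a bundle is specified by a connected admissible graph of order at most $n$, and a multiplicity in $[n]$.
\end{enumerate}

\begin{lemma}
\label{lemma:exchange}
Let $n \geq n_0$, and let $V_1,\ldots,V_m$ be distinct connected admissible graphs with at most $x/2-n_0$ vertices in total. Call a component {\em special} if it is isomorphic to some $V_i$. Then for each integer $t \geq 0$,
$$\Prob\{G_n \text{ has at most } t \text{ special components}\} \leq n^{\alpha+2}(m+1)^{t}\,2^{-m}.$$
\end{lemma}
\begin{proof}
Let $\A$ be the set of graphs in $\cS_n$ with at most $t$ special components. From each $G \in \A$, delete a largest bundle and then all remaining special components, and call the result $G^{\circ}$. By (a), we have $|G^{\circ}| \leq n-x/2$. So for each $J \subseteq [m]$, there is a unique $k$ with $n_0 \leq k \leq n$ such that
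$$G_J := G^{\circ} \sqcup \bigsqcup_{i \in J} V_i \sqcup R_k$$
has $n$ vertices. This defines a map $(G,J) \mapsto G_J$ into $\cS_n$.

We now bound the number of preimages of a graph. Given $G_J$ and $k$, we can remove $R_k$ and read off both $J$ and $G^{\circ}$, because $G^{\circ}$ has no special components. To recover $G$, it then suffices to know the deleted bundle and the list of at most $t$ other deleted components. There are at most $n$ choices for $k$, at most $n^{\alpha+1}$ for the bundle by (b), and at most $(m+1)^t$ for the list. Hence $|\A| \cdot 2^m \leq n^{\alpha+2}(m+1)^t\, b(n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:aut}.]
Let $m = \lfloor \sqrt{x/(4h)} \rfloor$ and $t = \lfloor x^{1/3} \rfloor$. The graphs $H_1,\ldots,H_m$ have at most $hm^2 \leq x/4$ vertices in total, so Lemma \ref{lemma:exchange} applies to them when $n$ is large. The bound it gives is
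$$\exp\big(O(x^{1/3}\log x) - \Omega(x^{1/2})\big) \leq \exp(-x^{1/3}).$$
So with probability at least $1-\exp(-x^{1/3})$, more than $x^{1/3}$ components of $G_n$ have a non-trivial automorphism, and then $|\Aut(G_n)| \geq 2^{x^{1/3}}$. We may therefore take $\delta = 1/(3\alpha+3)$, which depends only on $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}.]
Taking $k=n$ in (\ref{eq:ratio}) gives $b(n) \geq 2^{n/L}/4$. Since $L \leq 4h\sqrt{n}$, this proves the lower bound. A graph is determined by its bundles, so (a) and (b) give $b(n) \leq (n^{\alpha+1}+1)^{2n/x}$. Hence $\log b(n) = O(n^{\alpha/(\alpha+1)}\log n)$. This proves the upper bound, as $\alpha/(\alpha+1) < (\alpha+1)/(\alpha+2)$.
\end{proof}

\begin{remark}
It is noted in \cite{be} that, for some $\delta = \delta(F)>0$, the graph $G_n$ even has at least $n^{\delta}$ vertex-transitive components with probability at least $1-\exp(-n^{\delta})$. Our graphs $H_j$ need not be vertex-transitive, since $N_j$ need not be normal in $\Gamma$. However, this statement also follows from Lemma \ref{lemma:exchange}, as we now show.

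Being finitely generated and nilpotent, $\Gamma_0$ has a subnormal series with $\rho$ cyclic factors, for some $\rho = \rho(F)$. Intersecting it with the subgroup $N$ from the proof of Lemma \ref{lemma:supply} gives such a series for $N$. For a prime $p$, let $N^p$ be the subgroup generated by the $p$th powers in $N$. The group $N/N^p$ has exponent $p$ and maps onto $\mathbb{Z}/p\mathbb{Z}$, so its order is $p^e$ with $1 \leq e \leq \rho$. Thus $N^p$ is good, and it is normal in $\Gamma$. The graphs $F/N^p$ are therefore admissible and vertex-transitive, and their orders are distinct.

Put $z = x^{1/(\rho+2)}$, and let the $V_i$ be the graphs $F/N^p$ with $p \leq z$. They have at most $hz^{\rho+1} = o(x)$ vertices in total. Their number $m$ satisfies $z^{2/3} \leq m \leq z$ for large $n$, by Chebyshev's bound on the number of primes. With $t = \lfloor \sqrt{z} \rfloor$, the bound in Lemma \ref{lemma:exchange} is at most $\exp(-\sqrt{z})$ for large $n$. So we may take $\delta = 1/(2(\rho+2)(\alpha+1))$.
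\end{remark}

\begin{thebibliography}{99}

\bibitem{bell} J. P. Bell, Sufficient conditions for zero-one laws. {\em Trans. Amer. Math. Soc.} 354 (2002), 613--630.

\bibitem{be-lattice} I. Benjamini and D. Ellis, On the structure of graphs which are locally indistinguishable from a lattice. {\em Forum Math. Sigma} 4 (2016), e31.

\bibitem{be} I. Benjamini and D. Ellis, On the structure of random graphs with constant $r$-balls. {\em J. Eur. Math. Soc.} 25 (2023), 515--570. Our numbering follows arXiv:1802.02002, in the version dated 27th October 2020.

\bibitem{tessera} M. De La Salle and R. Tessera, Characterizing a vertex-transitive graph by a large ball (with an appendix by J.-C. Sikorav). {\em J. Topol.} 12 (2019), 705--743.

\bibitem{erdos-lehner} P. Erd\H{o}s and J. Lehner, The distribution of the number of summands in the partitions of a positive integer. {\em Duke Math. J.} 8 (1941), 335--345.

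\bibitem{gromov} M. Gromov, Groups of polynomial growth and expanding maps. {\em Publ. Math. Inst. Hautes \'Etudes Sci.} 53 (1981), 53--78.

\bibitem{gruenberg} K. W. Gruenberg, Residual properties of infinite soluble groups. {\em Proc. London Math. Soc. (3)} 7 (1957), 29--62.

\bibitem{hirschhorn} M. D. Hirschhorn, The number of different parts in the partitions of $n$. {\em Fibonacci Quart.} 52 (2014), 10--15.

\bibitem{ls} A. Lubotzky and D. Segal, {\em Subgroup Growth}. Progress in Mathematics 212, Birkh\"auser, Basel, 2003.

\bibitem{mutafchiev} L. Mutafchiev, The size of the largest part of random weighted partitions of large integers. arXiv:1107.4754.

\bibitem{wilf} H. S. Wilf, Three problems in combinatorial asymptotics. {\em J. Combin. Theory Ser. A} 35 (1983), 199--207.

\bibitem{wormald} N. C. Wormald, Models of random regular graphs. In {\em Surveys in Combinatorics, 1999}, London Math. Soc. Lecture Note Ser. 267, Cambridge University Press, 1999, 239--298.

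\end{thebibliography}

\end{document}
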